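# A short proof of the infinite-order transition for the vertex-reinforced jump process on regular trees, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poudevigne–Auboiron and Wildemann proved that, at distance $\varepsilon$ above its critical point, the vertex-reinforced jump process on a regular tree spends an expected time between $e^{c/\sqrt\varepsilon}$ and $e^{C/\sqrt\varepsilon}$ at the root. We give a short proof that uses no branching random walk theory. The lower bound follows from a maximum principle with a cosine. The upper bound follows by testing one integral inequality against a sine. The method also shows that the expected time is within constant factors of $e^{\kappa/\sqrt\varepsilon}$, with $\kappa$ explicit.

## 1. Results

Let $\mathbb T$ be the rooted tree in which every vertex has $d\ge2$ children. The vertex-reinforced jump process (VRJP) $(X_u)_{u\ge0}$ with parameter $\beta>0$ starts at the root $0$. It jumps to a neighbour $y$ at rate $\beta(1+L_u^y)$, where $L^y_u$ is the time spent at $y$ up to time $u$. Let $L=L^0_\infty$ be the total time spent at the root.

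Define an even kernel, its mass and its second moment by
$$
k(s)=d\sqrt{\frac{\beta}{2\pi}}\;e^{-\beta(\cosh s-1)},\qquad m=\int_{\mathbb R}k(s)\,ds,\qquad \sigma^2=\int_{\mathbb R}s^2k(s)\,ds .
$$
The substitution $y=2\sqrt\beta\sinh(s/2)$ gives $m=d\,\mathbb E[(1+N^2/(4\beta))^{-1/2}]$, with $N$ standard normal. So $m(\beta)$ increases from $0$ to $d$, and $m'>0$. Let $\beta_c$ be the solution of $m(\beta_c)=1$.

### Previous results

Basdevant and Singh [1] proved that the VRJP is transient exactly when $\beta>\beta_c$. In the physics literature, an essential singularity at the critical point was predicted for related sigma models by Zirnbauer [10] and by Gruzberg and Mirlin [6]. The best rigorous result I know is the main theorem of Poudevigne–Auboiron and Wildemann.

**Theorem 1** ([7, Theorem 1.2]). *For every $d\ge2$ there are $c,C>0$ such that, for all sufficiently small $\varepsilon>0$,*
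$$
e^{c/\sqrt\varepsilon}\le \mathbb E_{\beta_c+\varepsilon}[L]\le e^{C/\sqrt\varepsilon}.
$$

The proof in [7], the only one I know, first reduces the problem to an effective resistance. It then uses:

- a critical rescaling of a branching random walk;
- the many-to-one formula and stopping lines;
- a uniform version of Mogulskii's small deviation theorem;
- a uniform version of the Gantert–Hu–Shi survival estimate [5], proved in an appendix;
- large deviation bounds, proved in another appendix.

### What is new

Sections 2–4 give a complete proof of Theorem 1 that uses none of these tools. Apart from elementary facts on electrical networks, its only input is the Sabot–Tarrès representation, which is also the starting point of [7].

Changing one comparison function (Section 5) gives a stronger result, which to my knowledge is new.

**Theorem 2.** *Let $\kappa=\pi\sigma(\beta_c)/\sqrt{2m'(\beta_c)}$. There are $c,C>0$, depending only on $d$, such that for all sufficiently small $\varepsilon>0$,*
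$$
c\,e^{\kappa/\sqrt\varepsilon}\le \mathbb E_{\beta_c+\varepsilon}[L]\le C\,e^{\kappa/\sqrt\varepsilon}.
$$

Section 6 transfers this to the $\mathbb H^{2|2}$ model. The results of [7] on the intermediate phase of finite trees are independent of Theorem 1 and are not treated here.

### Credit for ideas

The reduction in Section 2 is that of [7]. The use of many independent subtrees in Step 1 of Section 4 also appears there.

Comparing a near-critical recursion with oscillating solutions of its linearisation is an idea from physics [4, 10]. Bérard and Gouéré [3] made it rigorous for killed branching random walks with bounded steps, with a logarithmic error in the exponent. Our steps are unbounded, but $k$ is even. This lets us use the classical device of Picone and Barta: divide by a positive supersolution and symmetrise.

### Notation

Fix any $\beta_1>\beta_c$, and let $\beta=\beta_c+\varepsilon\in(\beta_c,\beta_1]$. Positive constants $c,C$ may change from line to line. They, and the constants in $O(\cdot)$, depend only on $d$ and $\beta_1$. Note that $c\le\sigma\le C$.

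Define $\lambda>0$ by
$$
m-1=\frac{\pi^2\sigma^2}{2\lambda^2}.
$$
Since $m$ and $\sigma$ are smooth in $\beta$,
$$
\lambda=\kappa/\sqrt\varepsilon+O(\sqrt\varepsilon). \tag{1}
$$
Because $k$ is even, convolution with $k$ multiplies any sinusoid of frequency $\theta$ by
$$
\hat k(\theta)=\int k(s)\cos(\theta s)\,ds=1+\frac{\sigma^2}{2}\Big(\frac{\pi^2}{\lambda^2}-\theta^2\Big)+O(\theta^4). \tag{2}
$$

## 2. Reduction to a resistance

Let $T$ have the probability density
$$
f(s)=d^{-1}e^{-s/2}k(s),
$$
so that $e^T$ is inverse Gaussian. Each exponential moment of $T$ is bounded uniformly in our range of $\beta$. Attach independent copies of $T$ to the edges of $\mathbb T$, and let $U_x$ be their sum along the path from $0$ to $x$. Let $\mathbb T_n$ be the tree cut off at generation $n\ge1$.

**Sabot–Tarrès representation** ([8, Theorem 2]; in this normalisation, [9, Theorem 2]). *Run the VRJP on $\mathbb T_n$ with the new clock $\sum_x[(1+L^x_u)^2-1]$. The resulting process has the law of the Markov jump process with rate $\frac\beta2e^{U_y-U_x}$ from $x$ to a neighbour $y$, averaged over $U$.*

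The mixing density in [8, 9] contains a sum over spanning trees. On a tree this sum has one term, and the density factorises as stated.

Give each edge $xy$ the conductance $e^{U_x+U_y}$. Let $R_n$ be the effective resistance from the root to generation $n$. Then $R_n$ increases to a limit $R\in(0,\infty]$. Also $\mathbb ER_n<\infty$, by comparison with a single path.

Let $\tau_n$ be the time at which the VRJP reaches generation $n$. Until then, the processes on $\mathbb T$ and $\mathbb T_n$ agree. A new generation is entered at rate at most $d\beta$, so $\tau_n\to\infty$ almost surely.

Condition on $U$, and let $p$ be the total conductance of the edges at the root. The Markov process leaves the root at rate $\beta p/2$. Each excursion reaches generation $n$ with probability $1/(pR_n)$. So its time at the root before reaching generation $n$ is exponential with mean $2R_n/\beta$. In terms of the original clock, this time is $(1+L^0_{\tau_n})^2-1$.

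Letting $n\to\infty$, we see that $L$ has the law of $\sqrt{1+2ZR/\beta}-1$, where $Z$ is an independent standard exponential variable. Hence
$$
c\,\mathbb E\sqrt R-1\le \mathbb EL\le C\sqrt{\mathbb ER}. \tag{3}
$$

Finally, the series and parallel laws give
$$
\frac1{R_{n+1}}=\sum_{i=1}^d\frac{1}{e^{-T_i}+e^{-2T_i}R_n^{(i)}}, \tag{4}
$$
where the $T_i$ and $R_n^{(i)}$ are independent copies of $T$ and $R_n$. In the limit, (4) holds with $R$ on both sides.

## 3. The lower bound in Theorem 1

Put $G=1/R$ and
$$
v(t)=e^{-t/2}\,\mathbb E\min(1,e^{2t}G),\qquad t\in\mathbb R .
$$
By (4), $G\le\sum_i\min(e^{T_i},e^{2T_i}G_i)$, where $G_i=1/R^{(i)}$. This has two consequences.

First, $y\mapsto\min(1,y)$ is nondecreasing and subadditive, so $v(t)\le d\,\mathbb E[e^{T/2}v(t+T)]$. That is,
$$
v\le k*v. \tag{5}
$$
Second, $\min(e^{T_i},e^{2T_i}G_i)\le(e^{T_i}+e^{2T_i})\min(1,G_i)$. So there is a constant $C_1$ with
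$$
\mathbb EG\le C_1v(0),\qquad\text{and hence}\qquad v(t)\le\min\big(e^{-t/2},\,C_1e^{3t/2}v(0)\big). \tag{6}
$$
In particular $v(t)\le Ce^{-|t|/2}$.

**Lemma 3** (maximum principle). *Let $\psi:\mathbb R\to\mathbb R$ be lower semicontinuous and lie between two positive constants. If $k*\psi<\psi$ on a bounded interval $J$, then $v/\psi$ attains its maximum over $\mathbb R$ at a point outside $J$.*

*Proof.* We may assume $v\not\equiv0$. Since $v$ is continuous and vanishes at $\pm\infty$, the ratio $v/\psi$ attains its maximum $M>0$ at some $t$. If $t\in J$, then (5) gives the contradiction
$$
v(t)\le (k*v)(t)\le M\,(k*\psi)(t)<M\psi(t)=v(t).\qquad\square
$$

Take $\psi(t)=2+\cos\theta t$ with $\theta=3\pi/\lambda$, and $J=(-\lambda/9,\lambda/9)$. On $J$ we have $\cos\theta t>1/2$. By (2), $1-\hat k(\theta)=(8+o(1))(m-1)$ as $\varepsilon\to0$. So for small $\varepsilon$,
$$
\psi-k*\psi=(1-\hat k(\theta))\cos\theta t-2(m-1)>0\quad\text{on }J .
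$$
Lemma 3 gives
$$
v(0)\le3\sup_{t\notin J}v(t)\le Ce^{-\lambda/18}.
$$
By Jensen's inequality and (6), $\mathbb E\sqrt R\ge(\mathbb EG)^{-1/2}\ge c\,e^{\lambda/36}$. Together with (1) and (3), this proves the lower bound in Theorem 1.

## 4. The upper bound in Theorems 1 and 2

By (1) and (3), it suffices to prove
$$
\mathbb ER\le Ce^{2\lambda}. \tag{7}
$$
Fix $n$, and define $\ell$ and $w$ by
$$
\mathbb ER_n=e^{2\ell},\qquad w(t)=\mathbb P(R_n\le e^{2t}).
$$
We show that $\ell\le\lambda+C$, with $C$ independent of $n$. Then (7) follows by monotone convergence. We may assume $\ell>\lambda$.

### Step 1. The resistance is rarely far below its mean

We claim that
$$
w(t)\le Ce^{-c(\ell-t)}\qquad(0\le t\le\ell). \tag{8}
$$
Let $b\ge6$ be a constant that bounds $\mathbb Ee^{-T}$ and $\mathbb Ee^{-2T}$. Put $j=\lfloor(\ell-t)/\log b\rfloor$. If $j=0$, then (8) is trivial, so assume $j\ge1$.

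The subtree of depth $n$ below a vertex $x$ of generation $j$ has resistance $e^{-2U_x}R_n^{(x)}$. The $R_n^{(x)}$ are $d^j$ independent copies of $R_n$, and they are independent of the edges in the first $j$ generations.

Choose $x$ to minimise $R_n^{(x)}$, and keep only its subtree and the path from $0$ to $x$. By the independence just noted, the $i$-th edge of this path has mean resistance at most $b^i$, and
$$
e^{2\ell}\le\mathbb ER_{n+j}\le b^j\big(2+\mathbb E\min_xR_n^{(x)}\big).
$$
Moreover,
$$
\mathbb E\min_xR_n^{(x)}=\int_0^\infty\mathbb P(R_n>r)^{d^j}\,dr\le e^{2t}+(1-w(t))^{d^j-1}e^{2\ell}.
$$
Combining the two displays and dividing by $e^{2\ell}$ gives
$$
1\le3b^je^{-2(\ell-t)}+b^je^{-(d^j-1)w(t)}.
$$
The first term is at most $3b^{-j}\le1/2$. Hence $w(t)\le\log(2b^j)/(d^j-1)$, which gives (8).

### Step 2. An integral inequality

Let $g(t)=\mathbb P(e^{-T}+e^{-2T}R_n\le e^{2t})$, with $T$ independent of $R_n$. This is positive, because $T$ is unbounded above. By (4),
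$$
R_n\le R_{n+1}\le\min_i\big(e^{-T_i}+e^{-2T_i}R_n^{(i)}\big).
$$
So $w\ge1-(1-g)^d\ge\max(g,\;dg-d^2g^2)$. It follows that $w>0$ and $dg\le w+d^2w^2$.

For $s,t\ge0$ put $\delta=\frac12e^{-s-t}$. If $T=s-t+\delta$ and $R_n\le e^{2s}$, then
$$
e^{-T}+e^{-2T}R_n\le e^{2t}e^{-\delta}(2\delta+e^{-\delta})\le e^{2t},
$$
because $2\delta\le e^\delta-e^{-\delta}$. The map $s\mapsto s-t+\delta$ has derivative $1-\delta>0$. Using it as a change of variable in the integral over $T$ that defines $g(t)$, we obtain
$$
\int_0^\ell K(t,s)\,w(s)\,ds\le d\,g(t)\le w(t)+d^2w(t)^2, \tag{9}
$$
where
$$
K(t,s)=d\,(1-\delta)\,f(s-t+\delta).
$$
The function $\sqrt f$ is bounded and Lipschitz, uniformly in $\beta$, and $d\sqrt{f(y)f(-y)}=k(y)$. Therefore
$$
\sqrt{K(t,s)K(s,t)}\ge k(s-t)-Ce^{-s-t}. \tag{10}
$$

### Step 3. Testing against a sine

Let $\phi(t)=\sin(\pi t/\ell)$ on $[0,\ell]$, and $\phi=0$ elsewhere. Multiply (9) by $\phi(t)^2/w(t)$ and integrate over $t\in[0,\ell]$. Symmetrise the left side in $s$ and $t$, using
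$$
\frac12\Big[\phi(t)^2K(t,s)\frac{w(s)}{w(t)}+\phi(s)^2K(s,t)\frac{w(t)}{w(s)}\Big]\ge\phi(t)\phi(s)\sqrt{K(t,s)K(s,t)} .
$$
The unknown function $w$ disappears from that side. With (10), we get
$$
\iint\phi(t)\phi(s)k(s-t)\,ds\,dt\le\int\phi^2+d^2\!\int\phi^2w+C\Big(\int\phi(t)e^{-t}\,dt\Big)^2\le\frac\ell2+\frac C{\ell^2}.
$$
The last inequality uses (8) and $\phi(t)\le\frac\pi\ell\min(t,\ell-t)$ on $[0,\ell]$.

On the other hand, $\|\phi(\cdot+y)-\phi\|_2\le|y|\,\|\phi'\|_2$ and $\|\phi'\|_2^2=\pi^2/(2\ell)$. So the double integral equals
$$
\int k(y)\Big(\|\phi\|_2^2-\tfrac12\|\phi(\cdot+y)-\phi\|_2^2\Big)dy\;\ge\;\frac\ell2\Big(m-\frac{\pi^2\sigma^2}{2\ell^2}\Big).
$$
Comparing the two bounds gives
$$
m-1\le\frac{\pi^2\sigma^2}{2\ell^2}+\frac C{\ell^3},\qquad\text{and so}\qquad\frac1{\lambda^2}\le\frac1{\ell^2}+\frac C{\ell^3}.
$$
Since $\ell>\lambda$, this yields $\ell^2\le\lambda^2+C\lambda$. Hence $\ell\le\lambda+C$.

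This proves (7) and completes the proof of Theorem 1. $\blacksquare$

## 5. The sharp lower bound

This section is needed only for Theorem 2. We apply Lemma 3 with a better comparison function.

Fix a constant $B$ so large that $B\ge2+2\sigma$ and $2BC_1e^{-3B/2}\le1/2$. Put
$$
\theta=\frac\pi{\lambda-1},\qquad a=\lambda-1-3B,\qquad J=(-B,a),\qquad S(t)=\sin\big(\theta(t+2B)\big).
$$
Take $\varepsilon$ small. Then $a>0$, so $\theta B<\pi/3$. By (2), we also have $\hat k(\theta)\le1-c\lambda^{-3}+C\lambda^{-4}<1$.

Define $\psi=S$ on $J$ and $\psi=\theta$ outside $J$. On $J$ we have $S\ge\sin\theta B\ge\theta B/2\ge\theta$. So $\psi$ is lower semicontinuous, and $\theta\le\psi\le1$.

**Checking that $k*\psi<\psi$ on $J$.** At distance $y\ge0$ beyond either end of $J$,
$$
S-\psi=\sin(\theta(B-y))-\theta\ge\theta(B/2-y-1)\ge\theta(\sigma-y).
$$
Let $z\ge0$ be the distance from a point of $J$ to that end. Since $\cosh$ is convex, $\rho(y)=k(z+y)/k(y)$ is nonincreasing. Hence $(\sigma-y)\rho(y)\ge(\sigma-y)\rho(\sigma)$, and
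$$
\int_0^\infty k(z+y)(\sigma-y)\,dy\ge\rho(\sigma)\int_0^\infty k(y)(\sigma-y)\,dy\ge0 .
$$
The last inequality holds because $\int_{\mathbb R}|y|k(y)\,dy\le\sigma\sqrt m\le\sigma m$, by Cauchy–Schwarz.

Adding the contributions of the two ends gives $k*(S-\psi)\ge0$ on $J$. Thus $k*\psi\le\hat k(\theta)S<\psi$ on $J$.

**Applying Lemma 3.** Let $M=\max v/\psi$. Then $v(0)\le M\psi(0)\le2B\theta M$. By (6) and the choice of $B$,
$$
v/\psi\le M/2\ \text{ on }(-\infty,-B],\qquad v/\psi\le e^{-a/2}/\theta\ \text{ on }[a,\infty).
$$
Lemma 3 therefore gives $M\le e^{-a/2}/\theta$.

For $y\ge0$ we have $\psi(a-y)\le\theta(B+y)$. Hence
$$
\mathbb P\big(\sqrt R\le e^{a-y}\big)\le e^{(a-y)/2}\,v(a-y)\le(B+y)\,e^{-y/2}.
$$
Choose a constant $y$ for which the right side is at most $1/2$. Then $\mathbb E\sqrt R\ge\frac12e^{a-y}\ge c\,e^\lambda$. Together with (1), (3) and (7), this proves Theorem 2. $\blacksquare$

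## 6. The $\mathbb H^{2|2}$ model

Consider the $\mathbb H^{2|2}$ model on $\mathbb T_n$ at inverse temperature $\beta$, with magnetic field $h>0$. The isomorphism theorem of Bauerschmidt, Helmuth and Swan [2, Theorem 1.2] gives
$$
\langle x_0^2\rangle_{\beta,h,\mathbb T_n}=\int_0^\infty e^{-hu}\,\mathbb P_{\mathbb T_n}(X_u=0)\,du .
$$
We pass to the limit as in [7]. Replacing $\mathbb T_n$ by $\mathbb T$ changes the probability by at most $\mathbb P(\tau_n\le u)$, which tends to $0$. Dominated and then monotone convergence give
$$
\lim_{h\downarrow0}\lim_{n\to\infty}\langle x_0^2\rangle_{\beta,h,\mathbb T_n}=\mathbb E_\beta L .
$$
Since $\beta_1$ was arbitrary, (3) and (7) show that this limit is finite for every $\beta>\beta_c$. By Theorem 2, it is within constant factors of $e^{\kappa/\sqrt{\beta-\beta_c}}$ as $\beta\downarrow\beta_c$. This recovers and sharpens [7, Theorem 1.5].

## References

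1. A.-L. Basdevant and A. Singh, Continuous-time vertex reinforced jump processes on Galton–Watson trees, *Ann. Appl. Probab.* 22 (2012), 1728–1743.
2. R. Bauerschmidt, T. Helmuth and A. Swan, Dynkin isomorphism and Mermin–Wagner theorems for hyperbolic sigma models and recurrence of the two-dimensional vertex-reinforced jump process, *Ann. Probab.* 47 (2019), 3375–3396.
3. J. Bérard and J.-B. Gouéré, Survival probability of the branching random walk killed below a linear boundary, *Electron. J. Probab.* 16 (2011); arXiv:0911.3755.
4. B. Derrida and D. Simon, The survival probability of a branching random walk in presence of an absorbing wall, *Europhys. Lett.* 78 (2007), 60006.
5. N. Gantert, Y. Hu and Z. Shi, Asymptotics for the survival probability in a killed branching random walk, *Ann. Inst. H. Poincaré Probab. Statist.* 47 (2011), 111–129.
6. I. A. Gruzberg and A. D. Mirlin, Phase transition in a model with non-compact symmetry on Bethe lattice and the replica limit, *J. Phys. A* 29 (1996); arXiv:cond-mat/9601147.
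7. R. Poudevigne–Auboiron and P. Wildemann, $\mathbb H^{2|2}$-model and vertex-reinforced jump process on regular trees: infinite-order transition and an intermediate phase, *Comm. Math. Phys.* 405 (2024), 196; arXiv:2309.01221.
8. C. Sabot and P. Tarrès, Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model, *J. Eur. Math. Soc.* 17 (2015), 2353–2378.
9. C. Sabot, P. Tarrès and X. Zeng, The vertex reinforced jump process and a random Schrödinger operator on finite graphs, *Ann. Probab.* 45 (2017); arXiv:1507.04660.
10. M. R. Zirnbauer, Localization transition on the Bethe lattice, *Phys. Rev. B* 34 (1986), 6394–6408.
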